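\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{stv}{Theorem (ESV--STV)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cocycles of Orlik--Solomon algebras and local systems:\\
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Libgober and Yuzvinsky on the first
cohomology of an Orlik--Solomon algebra, with two necessary corrections to
its original statement. The triangle inequality takes the place of the
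Vinberg classification. Their comparison theorem for local systems is then
obtained by an integer shift of the weights, without Arapura's theorem or
pencils of curves. This argument works in all cohomological degrees and
bounds the exceptional local systems explicitly.
\end{abstract}

\section{Introduction}

How much of the topology of the complement $M$ of a hyperplane arrangement
can be read from its intersection lattice? For cohomology with constant
coefficients the answer is given by the Orlik--Solomon algebra $A$. For a
rank one local system $\Lo(a)$ with weights $a\in A_1$, the natural candidate
is the cohomology $H^*(A,a)$ of $A$ with respect to multiplication by $a$.
One is thus led to compute $H^1(A,a)$, and to decide when it gives the
cohomology of $\Lo(a)$.

Falk \cite{F1} introduced the variety $R_1$ of those $a$ for which
$H^1(A,a)\ne0$. For complex arrangements its components were shown to be
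linear in \cite{CS,L}, with the help of Arapura's theorem \cite{A}.
Libgober and Yuzvinsky \cite{LY} then answered both questions above.
Their main theorem, \cite[Theorem 3.4]{LY}, expresses the cocycles of degree
one through the null space of a matrix $Q=J^tJ-E$, where $J$ is an incidence
matrix and $E$ is the matrix of ones. Their comparison theorem,
\cite[Theorem 5.3]{LY}, says that
\[
\dim H^1(M,\Lo(a))=\sup_{N\in\Z^n}\dim H^1(A,a+N)
\]
for all $a\in R_1$ outside finitely many cosets of $\Z^n$. We prove both
theorems here (Theorems \ref{main} and \ref{comparison}).

The original proof of the first theorem sorts the blocks of $Q$ into finite,
affine and indefinite types by Vinberg's classification
\cite[Theorem 4.3]{K}, and then determines which types can occur together.
Marco Buzun\'ariz \cite{M} uses the same classification, and the theory of
multinets of Falk and Yuzvinsky \cite{FY} starts from the results of
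\cite{LY}. In the recent paper \cite{AFRS} the null space of a block is
computed from a weighted Laplacian, but a positive null vector must be known
in advance.

We ask only how many blocks are singular. If there is one, every cocycle is a
multiple of $a$. If there are at least two, we take null vectors of two of
them and replace their coordinates by absolute values. A single inequality
then gives the positivity of the null vectors, their uniqueness, and their
balance at every flat of the collection. The matrix $Q$ and the estimate
$(Jw,Jw)\ge0$ for a difference $w$ of two non-negative vectors come from
\cite[Proposition 2.2]{LY}. Taking absolute values is a classical device of
Perron--Frobenius theory, applied to semidefinite forms in
\cite[Ch.~V, \S3.5]{B}. Our observation is that the two together need no
prior information on the blocks, so the classification can be dropped.

The comparison theorem is proved in \cite{LY} by mapping $M$ onto a curve,
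using \cite{A}, and studying the Leray spectral sequence. Dimca \cite{D}
extends this method to 1-formal quasi-projective varieties and shows that the
exceptional local systems have finite order. We use only the theorem of
\cite{ESV,STV}, which the original proof also needs. It identifies the two
cohomologies when certain sums of weights are not positive integers.
Shifting weights to meet this condition is a familiar idea. Nazir, Torielli
and Yoshinaga \cite{NTY} study it systematically for line arrangements, and
show that it succeeds on the local components of $R_1$. We write down a shift
that succeeds on every component, outside an explicit finite set of cosets.

Our references to \cite{LY} follow its arXiv version, in which Theorem 3.4
needs two corrections. The coefficient field must have characteristic zero,
as is well known \cite{F2,FY}. Also, the set of hyperplanes that indexes $Q$
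must be chosen with more care when some weights vanish.
Remark \ref{original} compares the two statements, and Example \ref{stray}
shows that the change cannot be avoided.

Section 2 contains the inequality. In Section 3 we compute $H^1(A,a)$ and
find the components of $R_1$. Section 4 collects what is needed about local
systems, and Section 5 gives the comparison theorem and its consequence for
characteristic varieties. Two examples are discussed in Section 6.

\section{The matrix of a collection of subsets}

Let $I$ be a finite set and $\X$ a collection of subsets of $I$ such that two
distinct elements of $I$ lie together in at most one member of $\X$. Denote
by $J$ the incidence matrix, with rows indexed by $\X$ and columns by $I$, and
by $E$ the $I\times I$ matrix of ones. Put
\[
Q=(q_{ij})=J^tJ-E .
\]
For a vector $u$ and a set $X$ of indices we write $u_X=\sum_{i\in X}u_i$.

If $i\ne j$, then $q_{ij}=0$ when some member of $\X$ contains $i$ and $j$.
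Otherwise $q_{ij}=-1$, and we write $i\sim j$. The connected components of
this graph are the \emph{blocks}, and $Q$ is the direct sum of its principal
submatrices $Q_K$ over the blocks $K$. Vectors on a block are extended to $I$
by zero. Let $\Pi_1$ be the set of \emph{singular} blocks, those with
$\det Q_K=0$.

To state the results in the language of \cite{LY}, call $\X$ \emph{affine on
$I$} if $Q$ is positive semidefinite and the null space of each singular
$Q_K$ is spanned by a vector with positive coordinates. Call it
\emph{indefinite} otherwise.

\begin{proposition}\label{two}
Suppose that $|\Pi_1|\ge2$. Then

\noindent{\rm(i)} for each $K\in\Pi_1$ the null space of $Q_K$ is spanned by
a rational vector $u^K$ whose coordinates on $K$ are positive and have sum $1$;

\noindent{\rm(ii)} the vector $Ju^K$ is the same for all $K\in\Pi_1$;

\noindent{\rm(iii)} $\X$ is affine on $I$.
\end{proposition}

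\begin{proof}
Take distinct $K,K'\in\Pi_1$ and any non-zero real null vectors $v$ of $Q_K$
and $v'$ of $Q_{K'}$, scaled so that $\sum|v_i|=\sum|v'_i|=1$. Put $u_i=|v_i|$
and $u'_i=|v'_i|$. The triangle inequality, applied to
$q_{ii}v_i=\sum_{j\sim i}v_j$, gives $(Qu)_i\le0$ for all $i$. Hence
$(Qu,u)\le0$, and likewise $(Qu',u')\le0$. The vector $w=u-u'$ satisfies
$Ew=0$, so
\[
0\le(Jw,Jw)=(Qw,w)=(Qu,u)+(Qu',u')\le0 .
\]
Thus $Jw=0$ and $Qw=0$. Since $Qu$ and $Qu'$ are supported on different
blocks, $Qu=0$.

If $u_i=0$ for some $i\in K$, then $\sum_{j\sim i}u_j=0$, so $u$ vanishes at
all neighbors of $i$. By connectedness $u=0$, which is absurd. Therefore no
non-zero null vector of $Q_K$ has a zero coordinate, and the null space must
be a line. It contains $u$, which is rational because $Q$ is. This proves
(i), and (ii) is the equality $Jw=0$.

Finally, for $y\in\R^I$ the vector $z=y-y_Iu$ satisfies $Ez=0$, so
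$(Qy,y)=(Qz,z)=(Jz,Jz)\ge0$. This proves (iii).
\end{proof}

Let $F$ be a field of characteristic zero and put
\[
V(I,\X)^*=\{x\in F^I\mid Qx=0,\ x_I=0\}.
\]
As $Q$ is an integer matrix, a rational basis of its null space is also a
basis over $F$. So for $|\Pi_1|\ge2$ we have
\begin{equation}\label{basis}
V(I,\X)^*=\Bigl\{\sum_{K\in\Pi_1}c_Ku^K\ \Big|\ c_K\in F,\ \sum_Kc_K=0\Bigr\}.
\end{equation}

\section{$H^1(A,a)$ and the components of $R_1$}

Let $\A=\{H_1,\dots,H_n\}$ be a central arrangement over any field, or more
generally a simple matroid on $\bar n=\{1,\dots,n\}$. Its flats are regarded
as subsets of $\bar n$. We write $L$ for the lattice of flats, $L(2)$ for the
set of flats of rank two, and $X_{ij}$ for the flat of rank two that contains
distinct $i$ and $j$. A subset of $L(2)$ gives, by intersection with any
$I\subset\bar n$, a collection as in Section 2.

On the exterior algebra over $F$ with generators $e_1,\dots,e_n$, let
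$\partial$ be the graded derivation with $\partial e_i=1$. The Orlik--Solomon
algebra $A$ is the quotient by the ideal generated by the elements
$\partial(e_{i_1}\cdots e_{i_p})$ with $\{i_1,\dots,i_p\}$ dependent. We
identify $A_1$ with $F^n$ and put
\[
A_1^*=\{a\in A_1\mid a_{\bar n}=0\},\qquad Z(a)=\{x\in A_1\mid ax=0\}.
\]
Then $H^1(A,a)=Z(a)/Fa$, and $R_1$ is the set of $a$ for which this space is
non-zero. The following lemma is standard (cf.\ \cite{F1,LY}).

\begin{lemma}\label{local}
For $a,x\in A_1$ we have $ax=0$ if and only if
\begin{equation}\label{eq}
a_X\,x_i=x_X\,a_i\qquad\text{for all } i\in X
\end{equation}
holds for every $X\in L(2)$. In that case it holds for every $X\in L$.
\end{lemma}

\begin{proof}
We have $\bigwedge^2F^n=\bigoplus_{X\in L(2)}\bigwedge^2F^X$. The quadratic
relations of $A$ are the elements $\partial(e_ie_je_k)$ with $i,j,k$ in a
common $X\in L(2)$. Those for a fixed $X$ span the kernel of $\partial$ on
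$\bigwedge^2F^X$, by exactness of $\partial$. The $X$-component of $a\wedge x$
is $a|_X\wedge x|_X$, and $\partial$ sends it to $a_X\,x|_X-x_X\,a|_X$. This
proves the first claim.

For the second, write \eqref{eq} as $\sum_{j\in X}(a_jx_i-a_ix_j)=0$. If $Y$
is any flat containing $i$, the sets $X\setminus\{i\}$ with $X\in L(2)$ and
$i\in X\subset Y$ partition $Y\setminus\{i\}$. Add the corresponding
equations.
\end{proof}

Taking $X=\bar n$ shows that $Z(a)=Fa$ for $a\notin A_1^*$, and that
$Z(a)\subset A_1^*$ for $a\in A_1^*\setminus\{0\}$. For $a$ of the latter kind
let $S=\{i\mid a_i\ne0\}$, and define
\begin{align*}
\X(a)&=\{X\in L(2)\mid |X|>2,\ a_X=0,\ a|_X\ne0\},\\
I(a)&=S\cup\{j\notin S\mid X_{ij}\in\X(a)\text{ for all }i\in S\}.
\end{align*}
By \eqref{eq}, every $x\in Z(a)$ satisfies
\begin{align}
x_X&=0&&\text{if }X\in\X(a),\label{sum}\\
a_ix_j&=a_jx_i&&\text{if }X_{ij}\notin\X(a).\label{ratio}
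\end{align}
Indeed, for $X=X_{ij}\notin\X(a)$ either $a_X\ne0$ and $x|_X$ is a multiple of
$a|_X$, or $a|_X=0$, or $|X|=2$ and \eqref{ratio} is \eqref{eq} itself.

\begin{theorem}\label{main}
Let $a\in A_1^*\setminus\{0\}$. If $\X(a)$ is indefinite on $I(a)$, then
$Z(a)=Fa$, so $a\notin R_1$. If it is affine on $I(a)$, then
\[
Z(a)=V(I(a),\X(a))^*,\qquad \dim Z(a)=|\Pi_1|-1,
\]
and the product of any two elements of $Z(a)$ is zero.
\end{theorem}

\begin{proof}
Write $I=I(a)$, $\X=\X(a)$ and $V^*=V(I,\X)^*$. Let $x\in Z(a)$. For
$j\notin I$ there is $i\in S$ with $X_{ij}\notin\X$, and \eqref{ratio} gives
$x_j=0$. Thus $x\in F^I$. We have $Ex=0$, and $Jx=0$ by \eqref{sum}. Hence
$Z(a)\subset V^*$. By the definition of $I$ no edge joins $S$ to
$I\setminus S$, so $S$ is a union of blocks. They are singular because $Qa=0$.

Suppose that $|\Pi_1|=1$. Then $S$ is the only singular block, so every
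$x\in Z(a)$ is supported on $S$. By \eqref{ratio} the ratio $x_i/a_i$ is
constant on this connected set, whence $Z(a)=Fa$. Here $\X$ is indefinite,
because the null vector $a$ of $Q_S$ has sum zero and so is not a multiple of
a positive vector.

Suppose that $|\Pi_1|\ge2$. Then $\X$ is affine by Proposition \ref{two}, and
$V^*$ is given by \eqref{basis}. Let $x,y\in V^*$ and $X\in L(2)$. If
$X\in\X$, then $x_X=y_X=0$ by Proposition \ref{two}(ii). If $X\notin\X$, then
$X\cap I$ lies in one block, so $x|_X$ and $y|_X$ are linearly dependent. In
both cases $y_X\,x|_X=x_X\,y|_X$, and $yx=0$ by Lemma \ref{local}. Taking
$y=a$ gives $V^*\subset Z(a)$.
\end{proof}

\begin{corollary}\label{components}
If $a\in R_1\setminus\{0\}$ and $b\in Z(a)\setminus\{0\}$, then $Z(b)=Z(a)$.
The irreducible components of $R_1$ of positive dimension are these spaces
$Z(a)$, and distinct ones meet only at $0$. They are also the maximal members
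among the spaces $V(I,\X)^*$ with $I\subset\bar n$, $\X\subset L(2)$ and
$|\Pi_1|\ge3$.
\end{corollary}

\begin{proof}
Products in $Z(a)$ vanish, so $Z(a)\subset Z(b)$ and $b\in R_1$. Exchanging
$a$ and $b$ gives equality. There are finitely many pairs $(I(a),\X(a))$, so
$R_1$ is the union of $\{0\}$ and finitely many linear spaces $Z(a)$, which
meet pairwise at $0$.

Each of them has the form $V(I,\X)^*$ with $|\Pi_1|\ge3$. Conversely, the last
paragraph of the preceding proof shows that products vanish in any space of
this form. It therefore lies in $Z(a)$ for each of its non-zero elements $a$,
and $a\in R_1$.
\end{proof}

\begin{remark}\label{original}
In \cite[Theorem 3.4]{LY} the matrix $Q$ is indexed by the union $U$ of the
members of $\X(a)$, in place of $I(a)$. The statements compare as follows.

Suppose that $S\not\subset U$, as happens when $\X(a)=\emptyset$. An element
of $S\setminus U$ is adjacent to all other elements of $I(a)$. So there is one
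block and $Z(a)=Fa$. The proof in \cite{LY} sets this case aside with the same
conclusion.

Suppose that $S\subset U$, so that $I(a)\subset U$. If $\X(a)$ is affine on
$U$, then on each block of $U$ the null vector $a$ is either zero or nowhere
zero. So no edge joins $S$ to $U\setminus S$, and $I(a)=U$. Whenever $I(a)=U$,
the two statements coincide. In the remaining case $\X(a)$ is indefinite on
$U\ne I(a)$. The original statement then asserts that $a\notin R_1$, which can
fail (Example \ref{stray}), and Theorem \ref{main} gives the correct answer.
For multinets, a condition like the one defining $I(a)$ appears in
\cite[\S3]{AFRS}.
\end{remark}

\section{Local systems and sums of weights}

From now on $\A$ is an arrangement in $\C^\ell$, with $H_i=\ker\alpha_i$, and
$F=\C$. Let $M$ be its complement in $\mathbb{P}^{\ell-1}$ and $A^*$ the
subalgebra of $A$ generated by $A_1^*$. For $a\in A_1^*$, let $\Lo(a)$ be the
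local system of flat sections of $d+\sum a_i\,d\alpha_i/\alpha_i$ on $M$. It
depends only on $a$ modulo $\Lambda=\Z^n\cap A_1^*$. The opposite sign
convention replaces $a$ by $-a$ and does not affect Theorem \ref{comparison}.
We quote one result.

\begin{stv}[\cite{ESV,STV}]
Let $a\in A_1^*$, and suppose that none of the sums $a_X$, $X\in L$, is a
positive integer. Then $H^p(M,\Lo(a))\cong H^p(A^*,a)$ for all $p$.
\end{stv}

The next lemma is \cite[Proposition 4.2 and Corollary 4.3]{LY}. We recall the
argument given there.

\begin{lemma}\label{lower}
For all $a\in A_1^*$, $N\in\Lambda$ and $p$,
\[
\dim H^p(A^*,a+N)\le\dim H^p(M,\Lo(a)).
\]
\end{lemma}

\begin{proof}
We may assume that $N=0$. For $t\ne1$ close to $1$, the theorem above applies
to $ta$, so $H^p(M,\Lo(ta))\cong H^p(A^*,ta)=H^p(A^*,a)$. Since $M$ has the
homotopy type of a finite complex, $\dim H^p(M,\Lo(ta))$ is upper
semicontinuous in $t$. Let $t\to1$.
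\end{proof}

Fix a component $V$ of $R_1$ of positive dimension. Write it in the form
\eqref{basis}, with singular blocks $K_1,\dots,K_k$, $k\ge3$. Choose a
positive integer $d$ such that all the vectors $m^s=d\,u^{K_s}$ are integral.
Thus $m^s$ is positive on $K_s$, vanishes elsewhere, and has sum $d$, and
\[
V=\Bigl\{\sum_{s=1}^kc_sm^s\ \Big|\ \sum_{s=1}^kc_s=0\Bigr\}.
\]

\begin{lemma}\label{sums}
Let $b=\sum c_sm^s\in V$ and let $X\in L$ be a flat of any rank. Then either
$b_X=0$, or $b_X=rc_s$ for some $s$ and some $r\in\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
This is clear if $X$ meets at most one of the blocks $K_s$. Suppose that it
meets $K_1$ and $K_2$, say. Then $m^1-m^3$ and $m^2-m^3$ have independent
restrictions to $X$. Both are annihilated by $b$. If $b_X\ne0$, Lemma
\ref{local} would make both restrictions multiples of $b|_X$. Hence $b_X=0$.
\end{proof}

\section{The comparison theorem and characteristic varieties}

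We keep the notation of Section 4. Call $a=\sum c_sm^s\in V$
\emph{exceptional} if every $c_s$ is a rational number with denominator at
most $d$. Since the $m^s$ are integral, the exceptional elements of all the
components together lie in finitely many cosets of $\Z^n$.

\begin{theorem}\label{comparison}
If $a\in V$ is not exceptional, then for every $p$
\[
\dim H^p(M,\Lo(a))=\max_{N\in\Lambda}\dim H^p(A^*,a+N).
\]
In particular, for all $a\in R_1$ outside finitely many cosets of $\Z^n$,
\[
\dim H^1(M,\Lo(a))=\sup_{N\in\Z^n}\dim H^1(A,a+N).
\]
For non-exceptional $a\in V$ the common value is $\dim V-1$.
\end{theorem}

\begin{proof}
Number the blocks so that none of $c_1,2c_1,\dots,dc_1$ is an integer.
Subtract integers from $c_2,\dots,c_k$ to make their real parts negative, and
add the total to $c_1$. This gives an element $b\in V$ with $b-a\in\Lambda$.
By Lemma \ref{sums}, each $b_X$ is zero, or is not an integer, or has negative
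real part. So Theorem (ESV--STV) applies to $b$, and
\[
H^p(M,\Lo(a))=H^p(M,\Lo(b))\cong H^p(A^*,b).
\]
Together with Lemma \ref{lower}, this proves the first formula.

Now let $p=1$. The coordinates of $a$ on $K_1$ are not integers, so $a+N\ne0$
for all $N\in\Z^n$. Hence $H^1(A,a+N)$ equals $H^1(A^*,a+N)$ for
$N\in\Lambda$, and vanishes for the other $N$. Finally $H^1(A^*,b)=V/\C b$ by
Corollary \ref{components}.
\end{proof}

The characteristic variety $\Sigma^1$ is the subvariety of
$\operatorname{Hom}(\pi_1(M),\C^*)$ formed by the local systems with
$H^1\ne0$. Write $\exp$ for the map $a\mapsto\Lo(a)$, which is a local
homeomorphism from $A_1^*$ to this torus. We also recover the description of
the components through the identity (cf.\ \cite{CS} and
\cite[Theorem 5.2]{LY}).

\begin{corollary}
The irreducible components of $\Sigma^1$ of positive dimension that contain
the identity are exactly the subtori $\exp V$, where $V$ runs over the
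components of $R_1$ of positive dimension.
\end{corollary}

\begin{proof}
Each $V$ is rational, so $\exp V$ is an algebraic subtorus with universal
cover $V$. It lies in $\Sigma^1$ by Lemma \ref{lower}. Theorem (ESV--STV)
applies to all small $a$, so near the identity $\Sigma^1$ is contained in
$\exp R_1$. A component of positive dimension through the identity is
therefore contained in one of the finitely many subtori $\exp V$, and so
equals it. Conversely, each $\exp V$ lies in such a component $\exp V'$. Then
$V\subset V'$, whence $V=V'$.
\end{proof}

\section{Examples}

The first example shows why $I(a)$ is needed in Theorem \ref{main}.

\begin{example}\label{stray}
Let $H_1,\dots,H_7$ be defined, in this order, by the forms
\[
z_1,\quad z_2-z_3,\quad z_2,\quad z_1-z_3,\quad z_3,\quad z_1-z_2,\quad
z_1+2z_2 .
\]
This is the braid arrangement with an extra line through one triple point.
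For $a=e_1+e_2-e_3-e_4$ we find
\[
\X(a)=\bigl\{\{1,3,6,7\},\{1,4,5\},\{2,3,5\},\{2,4,6\}\bigr\}.
\]
The union $U$ of these flats is $\{1,\dots,7\}$. On $U$ we have $q_{77}=0$ and
$q_{27}=-1$, so $Q$ is not semidefinite. Nevertheless $a\in R_1$. Indeed
$I(a)=\{1,\dots,6\}$, and on this set the blocks are $\{1,2\}$, $\{3,4\}$,
$\{5,6\}$, each with matrix
$\bigl(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\bigr)$. Thus $Z(a)$ is
spanned by $a$ and $e_1+e_2-e_5-e_6$.
\end{example}

The second shows that exceptions do occur in Theorem \ref{comparison}.

\begin{example}
For the component of a braid subarrangement one can take $d=2$, so the
exceptional local systems have order at most two. In the non-Fano arrangement
all components of $R_1$ have dimension two, and three of them come from braid
subarrangements. Cohen and Suciu \cite{CS} found that the three corresponding
subtori meet in a local system of order two with $\dim H^1\ge2$. The
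comparison formula fails there, since $\dim H^1(A,b)\le1$ for all $b\ne0$.
\end{example}

\begin{thebibliography}{AFRS}

\bibitem[AFRS]{AFRS} M. Aprodu, G. Farkas, C. Raicu, A. I. Suciu,
Suciu's conjecture on hyperplane arrangements, arXiv:2610.06683.

\bibitem[A]{A} D. Arapura, Geometry of cohomology support loci for local
systems I, J. Algebraic Geom. 6 (1997), 563--597.

\bibitem[B]{B} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres 4--6,
Hermann, Paris, 1968.

\bibitem[CS]{CS} D. C. Cohen, A. I. Suciu, Characteristic varieties of
arrangements, Math. Proc. Cambridge Philos. Soc. 127 (1999), 33--53.

\bibitem[D]{D} A. Dimca, On admissible rank one local systems, J. Algebra 321
(2009), 3145--3157.

\bibitem[ESV]{ESV} H. Esnault, V. Schechtman, E. Viehweg, Cohomology of local
systems on the complement of hyperplanes, Invent. Math. 109 (1992), 557--561;
erratum, 112 (1993), 447.

\bibitem[F1]{F1} M. Falk, Arrangements and cohomology, Ann. Comb. 1 (1997),
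135--157.

\bibitem[F2]{F2} M. Falk, Resonance varieties over fields of positive
characteristic, arXiv:math/0611008.

\bibitem[FY]{FY} M. Falk, S. Yuzvinsky, Multinets, resonance varieties, and
pencils of plane curves, Compositio Math. 143 (2007), 1069--1088.

\bibitem[K]{K} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge
University Press, 1990.

\bibitem[L]{L} A. Libgober, Characteristic varieties of algebraic curves,
arXiv:math/9801070.

\bibitem[LY]{LY} A. Libgober, S. Yuzvinsky, Cohomology of the Orlik--Solomon
algebras and local systems, arXiv:math/9806137; Compositio Math. 121 (2000),
337--361.

\bibitem[M]{M} M. \'A. Marco Buzun\'ariz, Resonance varieties, admissible line
combinatorics and combinatorial pencils, arXiv:math/0505435.

\bibitem[NTY]{NTY} S. Nazir, M. Torielli, M. Yoshinaga, On the admissibility
of certain local systems, arXiv:1311.1848.

\bibitem[STV]{STV} V. Schechtman, H. Terao, A. Varchenko, Local systems over
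complements of hyperplanes and the Kac--Kazhdan conditions for singular
vectors, J. Pure Appl. Algebra 100 (1995), 93--102.

\end{thebibliography}

\end{document}
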